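\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title{Heavy subsets from a single Hamiltonian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
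Asano attached partial symplectic quasi-states on a cotangent bundle to objects of
the Tamarkin category, and described their heavy subsets by microsupports. We give
short proofs of his construction, his criterion and his characterization. We
integrate the sheaf quantization of one Hamiltonian flow over intervals of time,
and apply an argument of Nakayama type.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact subset of a symplectic manifold is displaceable if some Hamiltonian
diffeomorphism moves it off itself. We are concerned with two obstructions to
displaceability.

The first is due to Entov--Polterovich \cite{EP06,EP09}. Their partial symplectic
quasi-states are functionals on Hamiltonians. Each of them singles out classes of
heavy and superheavy subsets, and such subsets cannot be displaced.

The second is due to Tamarkin \cite{Tam18} and applies to the cotangent bundle of a
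closed manifold $M$. An object $F$ of his category $\cT(T^*M)$ has a reduced
microsupport $\RS(F)\subset T^*M$. If $\RS(F)$ is compact and $F$ survives in the
quotient $h\cT_\infty(T^*M)$ by torsion objects, then $\RS(F)$ cannot be displaced.

Asano \cite{Asa24} linked the two obstructions. The purpose of this paper is to
give simpler proofs of his three main theorems.

\subsection{Main results}

The following are \cite[Thms.~1.1--1.3]{Asa24}. In the body of the paper, as in
\cite{Asa24}, they are proved with an idempotent of $F$ in place of $\id_F$.

\begin{theorem}[see Theorem~\ref{thm:state}]\label{intro:state}
Each non-zero object $F$ of $h\cT_\infty(T^*M)$ determines a partial symplectic
quasi-state $\zeta_F$. The set $\RS(F)$ is $\zeta_F$-superheavy whenever it is
compact.
\end{theorem}

\begin{theorem}[see Theorem~\ref{thm:criterion}]\label{intro:criterion}
If $\RS(G)$ is compact and $h\cT_\infty(T^*M)$ contains a non-zero morphism
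$F\to G$ or $G\to F$, then $\RS(G)$ is $\zeta_F$-heavy.
\end{theorem}

\begin{theorem}[see Theorem~\ref{thm:char}]\label{intro:char}
Suppose that $F$ is cohomologically constructible and that the coordinate $t$ is
bounded on $\MS(F)\cap\{\tau>0\}$. For a compact set $A\subset T^*M$, the following
are equivalent.
\begin{enumerate}
\item[(i)] $A$ is $\zeta_F$-heavy.
\item[(ii)] In $h\cT_\infty(T^*M)$, there is a non-zero morphism from $F$ to an
object $G$ with $\RS(G)\subset A$.
\item[(iii)] The universal morphism $F\to\iota_A^*F$ to an object with reduced
microsupport in $A$ is non-zero in $h\cT_\infty(T^*M)$.
\end{enumerate}
\end{theorem}

The proofs of the first two statements in \cite{Asa24} assume that a spectral
invariant is finite. We need only that the corresponding morphism is non-zero.

Two lemmas carry the argument. Integrating the flow of a function $h$ over a
half-line cuts any object into pieces living in $\{h\ge0\}$ and $\{h\le0\}$
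(Lemma~\ref{lem:cut}). This one operation proves the vanishing axiom in
Theorem~\ref{intro:state} and supplies the object $G$ in Theorem~\ref{intro:char}.
Next, an operator that strictly raises the action filtration has no non-zero fixed
vector (Lemma~\ref{lem:nak}). This makes the spectral invariants finite and proves
Theorem~\ref{intro:criterion}.

\subsection{Related work}

We know of no proof of these theorems other than the one in \cite{Asa24}. There the
vanishing axiom comes from a displacement estimate for a spectral norm. That route
uses spectrality, the nowhere density of the action spectrum, a computation of
$\mu hom$, and the equality of the spectral norm with the interleaving distance.
The characterization uses an $\infty$-functor of kernels indexed by all
Hamiltonians, Kuo's wrapping formula for $\iota_A^*$ \cite{Kuo23,KSZ23}, and the
idempotence of the resulting kernel. We use none of these, and no lemma of
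\cite{Asa24}. Our inputs are the existence and uniqueness of sheaf quantization
\cite{GKS12} and the standard facts on microsupports and Tamarkin categories
recalled in Section~\ref{sec:prelim}.

Several ideas are borrowed. The definition of $\zeta_F$ is Asano's. So is the plan
for Theorem~\ref{intro:char}, which is to push $F$ by growing Hamiltonians and detect
the spectral invariant at a finite stage. Its Floer-theoretic predecessors are due to
Ono--Sugimoto \cite{OS19} and Mak--Sun--Varolgunes \cite{MSV24}. The formal axioms
are checked as in \cite{EP06,MVZ12}. Integration over half-open time intervals
appears in \cite{GS14,AI20}. Cutting along a level set by means of the flow goes back
to Tamarkin and Chiu \cite{Chi17,Chi21}, and Lemma~\ref{lem:cut} is an elementary
form of Zhang's cut-off lemma \cite{Zha24}. Lemma~\ref{lem:nak} rests on the
completeness of morphism spaces in the Tamarkin category, for which see Kuwagaki
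\cite{Kuw24}. Both this completeness and the iteration of a lift with positive action
occur, separately, in \cite{Asa24}.

What we add is the derivation of the vanishing axiom from the cut-off, the form of
Lemma~\ref{lem:nak} with no hypothesis on $F$, and a proof of
Theorem~\ref{intro:char} in which $\iota_A^*$ is never computed.

\section{Preliminaries}\label{sec:prelim}

Fix a field $\bfk$ and a connected closed Riemannian manifold $M$. We assume
$\dim M>0$, the case of a point being trivial. For a manifold $N$, let $\Sh(N)$ be
the derived $\infty$-category of sheaves of $\bfk$-vector spaces. The symbol $\Hom$
refers to homotopy categories. As in \cite{Asa24}, complexes may be unbounded; for
the extension of microsupport theory to this setting, see \cite{RS18} and
\cite[Sec.~3]{Zha24}.

\subsection{Microsupport estimates}

Let $p\colon N\times\bR\to N$ be the projection and let $(s;\sigma)$ be the
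coordinates on $T^*\bR$. For $Y\in\Sh(N\times\bR)$ and an interval $I$, put
\[
Y\langle I\rangle=p_!(Y\otimes\bfk_{N\times I}).
\]
We need four standard facts.
\begin{enumerate}
\item[(S1)] If $\MS(X)\cap-\MS(X')$ lies in the zero section, then
$\MS(X\otimes X')\subset\MS(X)+\MS(X')$. If $\MS(X)\cap\MS(X')$ lies in the zero
section and $X$ is cohomologically constructible, then
$\cHom(X,\bfk)\otimes X'\to\cHom(X,X')$ is invertible \cite[Prop.~5.4.14]{KS90}.
\item[(S2)] The microsupport of a sequential colimit lies in the closure of the union
of the microsupports of its terms \cite[Ex.~V.7]{KS90}, \cite[Sec.~3]{Zha24}.
\item[(S3)] Each point of $\MS(p_!Y)$ is a limit of points $z_n\in T^*N$ such that
$(z_n,(s_n;\sigma_n))\in\MS(Y)$ for some $s_n$ and some $\sigma_n\to0$
\cite[Lem.~3.3]{Tam18}, \cite[Thm.~1.16]{GS14}.
\item[(S4)] If $\sigma\le0$ on $\MS(Y)$, then $Y\langle(a,b]\rangle=0$ for
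$-\infty\le a<b<\infty$ \cite[Props.~2.1, 2.2]{Tam18}. If $\sigma=0$ on $\MS(Y)$,
then $Y$ is pulled back from $N$ \cite[Prop.~5.4.5]{KS90}, and so
$Y\langle[a,b)\rangle=0$ for real $a<b$. Here $\bR$ may be replaced by an open
interval.
\end{enumerate}

\subsection{Tamarkin category}

The references for this subsection are \cite{Tam18,GS14}. Write $(x,t;\xi,\tau)$ for
points of $T^*(N\times\bR)$, $q\colon N\times\bR\to N$ for the projection, and $\star$
for convolution in $t$. The category $\cT(T^*N)$ is the quotient of
$\Sh(N\times\bR)$ by the sheaves microsupported in $\{\tau\le0\}$. We identify it, as
usual, with the full subcategory on which $X\star\bfk_{[0,\infty)}\to X$ is
invertible. Its objects satisfy $\MS(X)\subset\{\tau\ge0\}$ and
\begin{equation}\label{eq:slice}
X|_{t=b}\simeq q_!X_{\{t\le b\}}.
\end{equation}
The set $\RS(X)$ is the closure of
$\{(x;\xi/\tau)\mid(x,t;\xi,\tau)\in\MS(X),\ \tau>0\}$. For $A$ closed,
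$\cT_A(T^*N)$ consists of the objects with $\RS(X)\subset A$.

Translation of $t$ by $a$ is the functor $T_a=(-)\star\bfk_{[a,\infty)}$. For
$a\ge0$, the restriction $\bfk_{[0,\infty)}\to\bfk_{[a,\infty)}$ gives
$\tau_a\colon X\to T_aX$. Since $\colim_n\bfk_{[n\delta,\infty)}=0$ for $\delta>0$,
as one sees on stalks, we have
\begin{equation}\label{eq:complete}
\colim_nT_{n\delta}X=0.
\end{equation}
An object is \emph{torsion} if some $\tau_a$ vanishes on it. This holds if $t$ is
bounded on $\supp X$, because $X$ and $T_aX$ then have disjoint supports for large
$a$. The quotient of the homotopy category by the torsion objects is
$h\cT_\infty(T^*N)$. By \cite[Prop.~5.7]{GS14}, its morphism spaces are
\[
\Hom_\infty(X,Y)=\colim_{a\to-\infty}\Hom(T_aX,Y).
\]
We write $[v]$ for the class of $v\colon T_aX\to Y$.

\subsection{Sheaf quantization of Hamiltonian isotopies}

A \emph{kernel} is an object of $\cT(T^*M^2)$. Kernels act on $\cT(T^*M)$ and on one
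another by composition in $M$ and convolution in $t$; we denote this by
juxtaposition. The unit is $\one=\bfk_{\Delta\times[0,\infty)}$. The action commutes
with $T_a$ and $\tau_a$ in both variables, so it descends to $h\cT_\infty$.

Let $C_{cc}$ be the space of continuous functions on $T^*M$ that are constant outside
a compact set, and $C^\infty_{cc}$ the subspace of smooth ones. A \emph{Hamiltonian}
is a bounded smooth function $H=(H_s)_{s\in\bR}$ on $T^*M\times\bR$ that is constant
outside $B\times\bR$ for some compact $B$. Its flow is $\phi^H_s$. The flows
$\phi^H_s\phi^{H'}_s$ and $(\phi^H_s)^{-1}$ are generated by
$(H\sharp H')_s=H_s+H'_s\circ(\phi^H_s)^{-1}$ and
$\overline H_s=-H_s\circ\phi^H_s$.

The function $\hat H_s=\tau H_s(x;\xi/\tau)$ extends by zero to $\{\tau=0\}$. It is
smooth off the zero section of $T^*(M\times\bR)$, and generates there a homogeneous
flow $\hat\phi_s$. Guillermou--Kashiwara--Schapira \cite[Thm.~3.7]{GKS12} quantize this
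flow. In translation-invariant form \cite[Part~2]{Gui23}, \cite[Cor.~5.23]{KSZ23},
their theorem gives a unique family of kernels $\wt K_H$, a sheaf on
$M^2\times\bR_t\times\bR_s$, which equals $\one$ at $s=0$ and whose microsupport is
swept out from that of $\one$ by the flow. Put $K_H=\wt K_H|_{s=1}$. We use the
following standard properties.
\begin{enumerate}
\item[(G1)] On $\MS(\wt K_H)$ one has $\sigma=-\hat H_s$, evaluated on the first
factor. When $s$ is bounded, $t$ is bounded on $\MS(\wt K_H)\cap\{\tau>0\}$.
\item[(G2)] For $X\in\cT(T^*M)$, put $\wt X=\wt K_HX$. Off the zero sections,
$\MS(\wt X|_s)=\hat\phi_s(\MS(X))$, and $\MS(\wt X)$ consists of the points
$(z,(s;-\hat H_s(z)))$ with $z\in\hat\phi_s(\MS(X))$.
\item[(G3)] By uniqueness, $K_{H\sharp H'}\simeq K_HK_{H'}$, and $K_a\simeq T_a\one$
for a constant $a$. In particular $K_{\overline H}$ is inverse to $K_H$. For
$H\in C^\infty_{cc}$ one has $\wt K_H|_{s=k}\simeq K_{kH}$, and
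$K_{H\circ\varphi}\simeq K_{\overline L}K_HK_L$ if $\varphi=\phi^L_1$.
\end{enumerate}

\subsection{Integration over time}

For $Y\in\Sh(N\times\bR)$ and $0<b\le\infty$, there is a triangle
\begin{equation}\label{eq:triangle}
Y\langle[0,b)\rangle\to Y|_{s=0}\to Y\langle(0,b)\rangle[1]\xrightarrow{+1}.
\end{equation}
Suppose that $b<\infty$ and $\sigma\le0$ on $\MS(Y)$. Then $Y\langle(0,b]\rangle=0$
by (S4), so the third term is isomorphic to $Y|_{s=b}$. We obtain the
\emph{continuation morphism} $Y|_{s=0}\to Y|_{s=b}$, with fiber
$Y\langle[0,b)\rangle$.

For $H\ge0$ this applies to $\wt K_H$ and gives
$\kappa\colon\one\to\wt K_H|_{s=b}$. By base change and the projection formula, the
morphism $\kappa_X$ that it induces on an object $X$ is the continuation morphism
of $\wt X$.

\begin{lemma}\label{lem:cont}
For $H\ge0$, the morphism $\kappa$ is invertible in $h\cT_\infty(T^*M^2)$. If
moreover $H\in C^\infty_{cc}$ vanishes on $\RS(X)$, then $\kappa_X$ is invertible in
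$\cT(T^*M)$.
\end{lemma}

\begin{proof}
By (G1), $\sigma=0$ on $\MS(\wt K_H)$ over the region where $-1<s<b+1$ and $|t|$ is
large. By (S4), the fiber of $\kappa$ vanishes for large $|t|$, so it is torsion.
In the second situation $\hat H$ vanishes on $\MS(X)$ and is preserved by its flow.
Hence $\sigma=0$ on all of $\MS(\wt X)$, and the fiber of $\kappa_X$ is zero.
\end{proof}

\begin{lemma}\label{lem:cut}
For $h\in C^\infty_{cc}$ and $X\in\cT(T^*M)$, there is a triangle
$X_+\to X\to X_-\xrightarrow{+1}$ in $\cT(T^*M)$ with
\[
\RS(X_+)\subset\{h\ge0\},\qquad\RS(X_-)\subset\{h\le0\}.
\]
If $h\ge0$, then $X\to X_-$ is a sequential colimit of the morphisms
$\kappa_X\colon X\to K_{kh}X$.
\end{lemma}

\begin{proof}
Take \eqref{eq:triangle} with $Y=\wt K_hX$ and $b=\infty$. By (G2) we have
$\sigma=-\hat h$ on $\MS(Y)$; in particular $\sigma=0$ wherever $(\xi,\tau)=0$. The
sheaves $\bfk_{[0,\infty)}$ and $\bfk_{(0,\infty)}$ on $\bR_s$ have microsupport in
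$\{\sigma\ge0\}$ and $\{\sigma\le0\}$ respectively. So (S1) gives
\[
\MS(Y_{\{s\ge0\}})\subset\{\sigma\ge-\hat h\},\qquad
\MS(Y_{\{s>0\}})\subset\{\sigma\le-\hat h\}.
\]
The two inclusions of the lemma now follow from (S3). The last assertion follows
from $\bfk_{(0,\infty)}=\colim_k\bfk_{(0,k)}$.
\end{proof}

\section{Partial symplectic quasi-states from sheaves}

From now on, $F\in\cT(T^*M)$ and $e\in\Hom_\infty(F,F)$ is a non-zero idempotent.

\subsection{Spectral invariants}

For $\alpha\in\Hom_\infty(X,Y)$, put
\[
c(\alpha)=\sup\{a\mid\alpha=[v]\text{ for some }v\colon T_aX\to Y\}
\in(-\infty,+\infty].
\]
Clearly $c(0)=+\infty$ and $c(\beta\alpha)\ge c(\beta)+c(\alpha)$. Convolving
$\alpha$ with an object does not decrease $c$, and multiplying it by a non-zero
scalar does not change $c$. In particular, our hypothesis $e\ne0$ is implied by the
hypothesis $c(e)<\infty$ of \cite{Asa24}.

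Call a kernel $K$ \emph{admissible} if there is an isomorphism
$\theta_K\colon\one\to K$ in $h\cT_\infty(T^*M^2)$. Since
$\Hom_\infty(\one,\one)=H^0(M;\bfk)=\bfk$, it is unique up to a scalar. Therefore
\[
c_e(K)=c\bigl(F\xrightarrow{e}F\xrightarrow{\theta_K}KF\bigr)
\]
is independent of choices, and we never need to compare two constructions of
$\theta_K$. Every $K_H$ is admissible, with $c(\theta_{K_H})\ge\inf H$: apply
Lemma~\ref{lem:cont} to $H-\inf H$.

The composite $F\xrightarrow{\theta_Ke}KF\xrightarrow{K(\theta_{K'}e)}KK'F$ equals
$\theta_{KK'}e$ up to a non-zero scalar, by naturality and $e^2=e$. Hence
\begin{equation}\label{eq:super}
c_e(KK')\ge c_e(K)+c_e(K').
\end{equation}
For $H,H'\in C^\infty_{cc}$, we have $K_H\simeq K_LK_{H'}$ with
$L_s=(H\sharp(-H'))_s=(H-H')\circ(\phi^H_s)^{-1}$. Composing $\theta_{K_{H'}}e$ with
$\theta_{K_L}$ gives
\begin{equation}\label{eq:compare}
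c_e(K_H)\ge c_e(K_{H'})+\min(H-H').
\end{equation}

\begin{lemma}\label{lem:nak}
Let $G\in\cT(T^*M)$, and let $0\le f\in C^\infty_{cc}$ vanish on $\RS(G)$. Suppose
that $\beta e\ne0$ for some $\beta\in\Hom_\infty(F,G)$, or that $e\beta\ne0$ for some
$\beta\in\Hom_\infty(G,F)$. Then $c_e(K_f)\le0$.
\end{lemma}

\begin{proof}
Put $K=K_f$. If $c_e(K)>0$, then $\kappa_Fe$ is represented by some
$u\colon T_\delta F\to KF$ with $\delta>0$. Recall that $\kappa_G$ is invertible in
$\cT(T^*M)$ by Lemma~\ref{lem:cont}.

In the first case, define $U\colon\Hom(T_aF,G)\to\Hom(T_{a+\delta}F,G)$ for all $a$ by
\[
Uv=\kappa_G^{-1}\circ K(v)\circ T_au.
\]
This operator commutes with precomposition by each $\tau_b$, and $[Uv]=[v]e$ by
naturality of $\kappa$. Let $v$ represent $\beta e$, so that $[Uv]=[v]$. After
replacing $v$ by $v\tau_b$ with $b$ large, we have $(Uv)\tau_\delta=v$. Applying
$U^n$ gives
\[
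(U^{n+1}v)\tau_\delta=U^nv\qquad(n\ge0).
\]
Thus $v$ factors through $\colim_nT_{a+n\delta}F$, which is zero by
\eqref{eq:complete}. This contradicts $[v]\ne0$.

In the second case, define $U\colon\Hom(T_aG,F)\to\Hom(T_{a+\delta}G,F)$ by
$K(Uv)\circ T_{a+\delta}\kappa_G=u\circ T_\delta v$. This is possible because $K$ acts
by an equivalence. Now $[Uv]=e[v]$, and the same argument applies to a representative
of $e\beta$.
\end{proof}

Taking $f=0$, $G=F$ and $\beta=\id_F$, we get $c_e(\one)\le0$. By \eqref{eq:super},
$c_e(K_H)+c_e(K_{\overline H})\le c_e(\one)$, so every $c_e(K_H)$ is finite.

\subsection{The quasi-state}

We use the definitions of \cite{Asa24}, which follow \cite{EP09,MVZ12}.

\begin{definition}
A \emph{partial symplectic quasi-state} is a map $\zeta\colon C_{cc}\to\bR$ such that:
\begin{enumerate}
\item[(1)] $|\zeta(H)-\zeta(H')|\le\|H-H'\|_{C^0}$;
\item[(2)] $\zeta(\lambda H)=\lambda\zeta(H)$ for $\lambda\ge0$;
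\item[(3)] $\zeta(H)\le\zeta(H')$ if $H\le H'$;
\item[(4)] $\zeta(H+a)=\zeta(H)+a$ for $a\in\bR$;
\item[(5)] $\zeta(H+H')\le\zeta(H)+\zeta(H')$ if $H,H'$ are smooth and $\{H,H'\}=0$;
\item[(6)] $\zeta(H)=0$ if $\supp H$ is compact and displaceable;
\item[(7)] $\zeta(H\circ\varphi)=\zeta(H)$ for every compactly supported Hamiltonian
diffeomorphism $\varphi$.
\end{enumerate}
A compact set $A$ is \emph{$\zeta$-heavy} if $\zeta(H)\ge\min_AH$ for all $H$, and
\emph{$\zeta$-superheavy} if $\zeta(H)\le\max_AH$ for all $H$.
\end{definition}

Given $H$ and $\varepsilon>0$, there is a function $0\le f\in C^\infty_{cc}$ vanishing
on $A$ such that $\min_AH-\varepsilon-f\le H\le\max_AH+\varepsilon+f$. By (3) and (4),
$A$ is therefore heavy if $\zeta(-f)\ge0$ for all non-negative $f\in C^\infty_{cc}$
vanishing on $A$, and superheavy if $\zeta(f)\le0$ for all such $f$.

For $H\in C^\infty_{cc}$, the sequence $c_e(K_{-kH})$ is superadditive by
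\eqref{eq:super} and grows at most linearly by \eqref{eq:compare}. By Fekete's lemma
we may define
\begin{equation}\label{eq:zeta}
\zeta_e(H)=-\lim_{k\to\infty}\frac{c_e(K_{-kH})}{k}
=-\sup_{k\ge1}\frac{c_e(K_{-kH})}{k}\in\bR.
\end{equation}
From \eqref{eq:compare} we get
\begin{equation}\label{eq:lip}
\zeta_e(H)-\zeta_e(H')\le\max(H-H').
\end{equation}
So $\zeta_e$ extends to $C_{cc}$ by uniform continuity. We write
$\zeta_F=\zeta_{\id_F}$.

\begin{remark}
For continuous $H=\lim H_n$, Asano uses \eqref{eq:zeta} with $K^k$ in place of
$K_{-kH}$, where $K$ is the limit of $K_{-H_n}$ for the interleaving distance $d$.
This gives the same number. Indeed $d(K^k,K_{-kH_n})\le k\,d(K,K_{-H_n})$, and $c_e$ is
$1$-Lipschitz for $d$, since an interleaving is an isomorphism in $h\cT_\infty$.
\end{remark}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The functional $\zeta_e$ depends only on the isomorphism class of $(F,e)$ in
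$h\cT_\infty(T^*M)$.
\item[(b)] If $0\le f\in C^\infty_{cc}$ vanishes on $\RS(F)$, then
$\zeta_e(f)=\zeta_e(-f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $e'=wew^{-1}$, then $\theta_Ke'=K(w)\,\theta_Ke\,w^{-1}$. Hence
$c_{e'}(K)\ge c_e(K)+c(w)+c(w^{-1})$ for all $K$. This gives $\zeta_{e'}\le\zeta_e$, and
we conclude by symmetry.

(b) The morphisms $\kappa\colon\one\to K_{kf}$ and
$K_{-kf}\kappa\colon K_{-kf}\to\one$ are invertible in $h\cT_\infty(T^*M^2)$, and they
induce isomorphisms in $\cT(T^*M)$ when applied to $F$ (Lemma~\ref{lem:cont}). So
$c_e(K_{\pm kf})=c_e(\one)$ for all $k$.
\end{proof}

\begin{theorem}\label{thm:state}
The functional $\zeta_e$ is a partial symplectic quasi-state. If $\RS(F)$ is compact,
then it is $\zeta_e$-superheavy.
\end{theorem}

\begin{proof}
Axioms (1), (3) and (4) follow from \eqref{eq:lip}. Axiom (2) holds for integers
$\lambda\ge0$ by \eqref{eq:zeta}, hence for rational $\lambda$, hence in general by (1).
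Axiom (5) follows from \eqref{eq:super}, because $H\sharp H'=H+H'$ for commuting
functions. For $\varphi=\phi^L_1$ and smooth $H$, (G3) and \eqref{eq:super} give
\[
c_e(K_{-kH\circ\varphi})\ge c_e(K_{-kH})+c_e(K_L)+c_e(K_{\overline L}).
\]
Thus $\zeta_e(H\circ\varphi)\le\zeta_e(H)$, and (7) follows by symmetry and (1).
Superheaviness follows from Lemma~\ref{lem:basic}(b).

Before proving (6), we recover a case of Tamarkin's theorem: \emph{if $\RS(X)$ is
compact and displaceable, then $X$ is torsion.} Otherwise $\id_X\ne0$ in
$h\cT_\infty(T^*M)$, and what we have proved applies to $\zeta_X$. Let $\varphi$ displace
$\RS(X)$; we may take it compactly supported. Choose $f\in C^\infty_{cc}$ with values in
$[0,1]$, equal to $0$ on $\RS(X)$ and to $1$ on $\varphi(\RS(X))$. Both $f$ and
$1-f\circ\varphi$ are non-negative and vanish on $\RS(X)$. Then Lemma~\ref{lem:basic}(b)
gives the contradiction
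\[
0=\zeta_X(f)=\zeta_X(f\circ\varphi)=1+\zeta_X(f\circ\varphi-1)=1.
\]

Now let $\supp H$ be compact and displaceable. It has a compact displaceable
neighborhood $B$. Choose a smooth $f\ge|H|$ supported in the interior of $B$. Choose
$h\in C^\infty_{cc}$ positive on $\supp f$ and equal to $-1$ outside $B$. Cut $F$ along
$h$ by Lemma~\ref{lem:cut}. Since $\RS(F_+)\subset B$, the object $F_+$ is torsion, so
$F\simeq F_-$ in $h\cT_\infty(T^*M)$. But $f$ vanishes on $\RS(F_-)\subset\{h\le0\}$.
Lemma~\ref{lem:basic} gives $\zeta_e(\pm f)=0$, and (3) gives $\zeta_e(H)=0$.
\end{proof}

\section{A criterion for heaviness}

\begin{theorem}\label{thm:criterion}
Let $A\subset T^*M$ be compact and let $G\in\cT_A(T^*M)$. Suppose that $\beta e\ne0$
for some $\beta\in\Hom_\infty(F,G)$, or that $e\beta\ne0$ for some
$\beta\in\Hom_\infty(G,F)$. Then $A$ is $\zeta_e$-heavy.
\end{theorem}

\begin{proof}
Let $0\le f\in C^\infty_{cc}$ vanish on $A$. By Lemma~\ref{lem:nak},
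$c_e(K_{kf})\le0$ for every $k$. Hence $\zeta_e(-f)\ge0$.
\end{proof}

In \cite{Asa24}, $\beta$ may be a finite sum of morphisms of different degrees. This
is no more general, here or below: one passes to a suitable homogeneous component and
absorbs its degree into $G$.

\section{A characterization of heaviness}

Let $A\subset T^*M$ be compact. The inclusion of $\cT_A(T^*M)$ in $\cT(T^*M)$ has a left
adjoint $\iota_A^*$ by the adjoint functor theorem \cite{KSZ23}. We use only the
universal property of the unit $\eta\colon F\to\iota_A^*F$.

\begin{theorem}\label{thm:char}
Suppose that $F$ is cohomologically constructible and that $t$ is bounded on
$\MS(F)\cap\{\tau>0\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is $\zeta_e$-heavy.
\item[(ii)] $c(\beta e)<\infty$ for some $G\in\cT_A(T^*M)$ and $\beta\in\Hom_\infty(F,G)$.
\item[(ii$'$)] $\beta e\ne0$ for some $G\in\cT_A(T^*M)$ and $\beta\in\Hom_\infty(F,G)$.
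\item[(iii)] $c(\eta e)<\infty$.
\item[(iii$'$)] $\eta e\ne0$ in $h\cT_\infty(T^*M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Any $\beta$ as in (ii) is represented by a morphism from $F$ to a translate of $G$, and
this morphism factors through $\eta$. So $\beta=\beta'\eta$ and
$c(\beta e)\ge c(\beta')+c(\eta e)$, which shows (ii)$\Rightarrow$(iii). The implications
(iii)$\Rightarrow$(iii$'$)$\Rightarrow$(ii$'$) are trivial, and
(ii$'$)$\Rightarrow$(i) is Theorem~\ref{thm:criterion}. It remains to prove
(i)$\Rightarrow$(ii).

\medskip\noindent\emph{Step 1. Reduction to a product.}
Choose $R$ such that $|t|\le R-1$ on $\MS(F)\cap\{\tau>0\}$. By (S4), $F$ is pulled back
from $M$ on each component of $\{|t|>R-1\}$. It vanishes on the lower component by
\eqref{eq:slice}. Put $E=F|_{t=R}$, and write $E_I=E\boxtimes\bfk_I$ for an interval $I$.
The fiber of $F\to F_{\{t\ge R\}}\simeq E_{[R,\infty)}$ is supported in $\{|t|\le R\}$, so
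it is torsion. Conditions (i) and (ii) are invariant under isomorphisms in
$h\cT_\infty(T^*M)$, by Lemma~\ref{lem:basic}(a) and the inequality for $c$ of a
composite. We may therefore assume
\[
F=E_{[0,\infty)}.
\]
The sheaf $E_\bR$ is cohomologically constructible, since it is invariant under
translation and agrees with the original $F$ on $\{t>R\}$.

\medskip\noindent\emph{Step 2. The object $G$.}
Choose $0\le f\in C^\infty_{cc}$ with $f^{-1}(0)=A$ and $f=1$ on $\{|\xi|\ge C\}$ for some
$C$. Put $G_k=K_{kf}F$, and let $\kappa_k\colon F\to G_k$ be the continuation morphisms.
By Lemma~\ref{lem:cut}, their colimit $\kappa_\infty\colon F\to G_\infty$ has
$G_\infty\in\cT_A(T^*M)$. Put $Y_k=\cHom(E_\bR,G_k)$ for $k\le\infty$. We claim that
\begin{equation}\label{eq:colim}
\colim_kY_k\xrightarrow{\ \sim\ }Y_\infty\quad\text{on }\{t<2\}.
\end{equation}
On $\{|\xi|>C|\tau|\}$ we have $\hat f=\tau$, so the flow there is translation in $t$.
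As $F$ is supported in $\{t\ge0\}$, the part of $\MS(G_k)$ in this region lies over
$\{t\ge k\}$. Thus
\[
\MS(G_k)\subset\{|\xi|\le C|\tau|\}\quad\text{over }\{t<2\}
\]
for $2\le k<\infty$, and also for $k=\infty$ by (S2). On the other hand,
$\MS(E_\bR)\subset\{\tau=0\}$. By (S1), $Y_k\simeq\cHom(E_\bR,\bfk)\otimes G_k$ on
$\{t<2\}$, naturally in $2\le k\le\infty$. This proves \eqref{eq:colim}.

\medskip\noindent\emph{Step 3. Passing to a finite stage.}
Assume that (ii) fails, so that $c(\kappa_\infty e)=\infty$. Represent $e$ by
$u\colon T_{-a}F=E_{[-a,\infty)}\to F$ with $a\ge0$. After increasing $a$, the morphism
$\kappa_\infty u$ factors through the restriction
$E_{[-a,\infty)}\to E_{[2,\infty)}=T_2F$. So it vanishes on $E_{[-a,2)}$.

For every $k\le\infty$, precomposition with $E_{[-a-1,1)}\to E_{[-a,2)}$ factors
naturally as
\begin{equation}\label{eq:window}
\Hom(E_{[-a,2)},G_k)\to H^0_c\bigl(M\times(-a-1,1];Y_k\bigr)\to\Hom(E_{[-a-1,1)},G_k).
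\end{equation}
Indeed, the outer terms are the cohomology of $Y_k$ with supports in $M\times[-a,2)$ and
in $M\times[-a-1,1)$. We obtain \eqref{eq:window} from
\[
\Gamma_{\{t\ge-a\}}Y_k\to(Y_k)_{\{t>-a-1\}}\to\Gamma_{\{t\ge-a-1\}}Y_k
\]
by taking sections over $\{t<2\}\supset\{t\le1\}\supset\{t<1\}$ and using the compactness
of $M$.

By \eqref{eq:colim}, the middle term of \eqref{eq:window} for $k=\infty$ is the colimit
of those for finite $k$, because $H^0_c$ commutes with filtered colimits. The class of
$\kappa_\infty u$ in it is zero, so the class of $\kappa_ku$ is zero for some finite
$k$. Hence $\kappa_ku\tau_1\colon E_{[-a-1,\infty)}\to G_k$ vanishes on $E_{[-a-1,1)}$,
and it factors through $E_{[1,\infty)}=T_1F$. This means $c_e(K_{kf})\ge1$. By
\eqref{eq:zeta}, $\zeta_e(-f)\le-1/k<0$. Since $f$ vanishes on $A$, the set $A$ is not
heavy.
\end{proof}

We end with two comments on the constructibility hypothesis. Neither is used above.

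\begin{remark}
The microsupport bound in Step~2 cannot be omitted: constructibility of $E$ does not
by itself make $\cHom(E,-)$ commute with colimits. For closed balls $B_n$ shrinking to
$x$, one has $\colim_n\bfk_{B_n}=\bfk_{\{x\}}$, whereas
$\cHom(\bfk_{\{x\}},\bfk_{B_n})\simeq\bfk_{\{x\}}[-\dim M]$. The corresponding step of
\cite{Asa24} appeals to its Lemma~2.1, which is stated without such a bound. Step~2
supplies the bound that is needed.
\end{remark}

\begin{remark}
One could read the hypothesis as asking only that some sheaf $F'$ with
$F\simeq F'\star\bfk_{[0,\infty)}$ be cohomologically constructible. The theorem holds
on this reading too. Only \eqref{eq:colim} has to be checked again.

Call $r$ the real variable of $F'$, and let
$\pi\colon M\times\bR_r\times\bR_t\to M\times\bR_t$ forget it. By (S4), both
$I=(-R,R+1]$ and $J=(-R-1,R]$ give $q_!F'_{\{r\in I\}}\simeq q_!F'_{\{r\in J\}}\simeq E$.
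Put $W_k=\cHom(F'\boxtimes\bfk_\bR,\pi^!G_k)$. The argument of Step~2 shows that
$\colim_kW_k\simeq W_\infty$ over $\{t<2\}$. By adjunction,
\[
Y_k\simeq\pi_*\Gamma_{\{r\in J\}}W_k\xrightarrow{\ \sim\ }\pi_*\Gamma_{\{r\in I\}}W_k,
\]
and as in \eqref{eq:window} this isomorphism factors through
$\pi_!(W_k)_{\{-R\le r<R+1\}}$. Thus $Y_k$ is a natural retract of a sheaf whose formation
commutes with the colimit, and \eqref{eq:colim} follows.
\end{remark}

\begin{thebibliography}{MVZ12}

\bibitem[AI20]{AI20} T.~Asano and Y.~Ike, Persistence-like distance on Tamarkin's
category and symplectic displacement energy, \emph{J. Symplectic Geom.} 18 (2020),
613--649.

\bibitem[Asa24]{Asa24} T.~Asano, Heavy subsets from microsupports, arXiv:2404.15556.

\bibitem[Chi17]{Chi17} S.-F.~Chiu, Nonsqueezing property of contact balls,
\emph{Duke Math. J.} 166 (2017), 605--655.

\bibitem[Chi21]{Chi21} S.-F.~Chiu, Microlocal projector for complete flow,
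arXiv:2112.00483.

\bibitem[EP06]{EP06} M.~Entov and L.~Polterovich, Quasi-states and symplectic
intersections, \emph{Comment. Math. Helv.} 81 (2006), 75--99.

\bibitem[EP09]{EP09} M.~Entov and L.~Polterovich, Rigid subsets of symplectic manifolds,
\emph{Compos. Math.} 145 (2009), 773--826.

\bibitem[GKS12]{GKS12} S.~Guillermou, M.~Kashiwara and P.~Schapira, Sheaf quantization of
Hamiltonian isotopies and applications to nondisplaceability problems,
\emph{Duke Math. J.} 161 (2012), 201--245.

\bibitem[GS14]{GS14} S.~Guillermou and P.~Schapira, Microlocal theory of sheaves and
Tamarkin's non displaceability theorem, in \emph{Homological mirror symmetry and tropical
geometry}, Springer, 2014, 43--85. Numbering as in arXiv:1106.1576.

\bibitem[Gui23]{Gui23} S.~Guillermou, Sheaves and symplectic geometry of cotangent bundles,
\emph{Ast\'erisque} 440 (2023).

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
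Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KSZ23]{KSZ23} C.~Kuo, V.~Shende and B.~Zhang, On the Hochschild cohomology of
Tamarkin categories, arXiv:2312.11447.

\bibitem[Kuo23]{Kuo23} C.~Kuo, Wrapped sheaves, \emph{Adv. Math.} 415 (2023), 108882.

\bibitem[Kuw24]{Kuw24} T.~Kuwagaki, Almost equivalences between Tamarkin category and
Novikov sheaves, arXiv:2406.08245.

\bibitem[MSV24]{MSV24} C.~Y.~Mak, Y.~Sun and U.~Varolgunes, A characterization of heaviness
in terms of relative symplectic cohomology, \emph{J. Topol.} 17 (2024), e12327.

\bibitem[MVZ12]{MVZ12} A.~Monzner, N.~Vichery and F.~Zapolsky, Partial quasimorphisms and
quasistates on cotangent bundles, and symplectic homogenization, \emph{J. Mod. Dyn.} 6
(2012), 205--249.

\bibitem[OS19]{OS19} K.~Ono and Y.~Sugimoto, Note on (super) heavy subsets in symplectic
manifolds, \emph{Proc. Centre Math. Appl. Austral. Nat. Univ.} 48 (2019), 174--192.

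\bibitem[RS18]{RS18} M.~Robalo and P.~Schapira, A lemma for microlocal sheaf theory in the
$\infty$-categorical setting, \emph{Publ. Res. Inst. Math. Sci.} 54 (2018), 379--391.

\bibitem[Tam18]{Tam18} D.~Tamarkin, Microlocal condition for non-displaceability, in
\emph{Algebraic and analytic microlocal analysis}, Springer, 2018, 99--223. Numbering as in
arXiv:0809.1584.

\bibitem[Zha24]{Zha24} B.~Zhang, Non-linear microlocal cut-off functors, arXiv:2406.02725.

\end{thebibliography}

\end{document}
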